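\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{kor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{ddd}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\el}{\mathrm{ell}}
\newcommand{\ov}{\overline}

\title{The range of the tertiary $\eta$-invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study which stable homotopy classes of spheres are detected by
$\eta$-invariants of zero bordisms. For a family of highly connected
structures, which includes string bordism at the prime $3$, we determine the
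kernel of Bunke's tertiary invariant in terms of division by $\beta_1$. It
follows that manifolds with boundary, without corners, detect classes of
arbitrarily high Adams--Novikov filtration and chromatic height. In contrast,
$\alpha_1\beta_1$ is not detected for any choice of structure. We also show that
the $Spin$-version of the $f$-invariant is injective on the odd torsion of the
second Adams--Novikov quotient, which answers a question of Bunke.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A classical way to show that a framed manifold $M$ is not a framed boundary is
to write it as the boundary of a manifold $W$ with a weaker structure $B$, and
to find an index-theoretic invariant of $W$ whose value does not occur for
closed $B$-manifolds. The description of the $e$-invariant by Conner and Floyd
\cite{CF} is of this kind. This paper is about the limits of the method.

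\bigskip

For even-dimensional $M$ the invariants of $W$ are $\eta$-invariants of a
manifold with boundary. Bunke \cite{Bun14} assembled them into a tertiary
invariant $\kappa_B$, and his index theorem expresses them in terms of homotopy
theory. For $B=BU$ one recovers the $f$-invariant of Laures
\cite{Lau99,BN}. At odd primes it detects exactly the classes of Adams--Novikov
filtration two, which have chromatic height two. Classes of higher filtration
are usually approached through manifolds with corners of increasing codimension
\cite{Lau00}. This suggests that a boundary alone does not lead beyond height
two.

\bigskip

Our main result shows that there is no such bound. Let $p$ be an odd prime. In
Section \ref{s3} we introduce the $p$-admissible structures. Examples are the
space $B_p=\Omega^\infty\Sigma^{4p-4}MU$ and, for $p=3$, the space $BString$.
Theorem \ref{division} determines the $p$-primary kernel of $\kappa_B$ for all
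of them. The $B$-bordism class of an even-dimensional $p$-primary class $x$ of
filtration at least three has a preferred quotient $D(x)$ by $\beta_1$, and
\[
D(x)=0\quad\Longleftrightarrow\quad
x\text{ bounds a $B$-manifold and }\kappa_B(x)=0\ .
\]
So the tertiary invariant sees one more factor $\beta_1$ than the $B$-bordism
class does. This has the following consequences.
\begin{enumerate}
\item The invariant $\kappa_{B_p}$ detects a power $\beta_1^N$ with $N\ge p$
(Theorem \ref{height}). This class has filtration at least $2p$, and it
vanishes in the $E(h)$-local sphere whenever $h^2+h<2p$.
\item The invariant $\kappa_{BString}$ detects the infinite $3$-primary family
$\beta_1^4\beta_{9s+1}$, which has filtration at least ten (Theorem
\ref{string}).
\end{enumerate}

One could now hope that every class is detected by a suitable structure. This
is false. By Theorem \ref{never}, whenever $\alpha_1\beta_1$ bounds a
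$B$-manifold, it bounds one whose relative bordism class is $K$-locally
trivial. Here $B$ is arbitrary. For $p=3$ this is the class of an exotic
$13$-sphere. We do not obtain a description of all classes which are detected
by some structure.

Finally we consider the invariant $f^{Spin}$ of \cite[Sec.~13]{Bun14}. There it
was left open whether $f^{Spin}$ is non-trivial, and $\beta_1\in\pi_{10}(S)$
was proposed as a test case. Theorem \ref{spin} determines its kernel at all
odd primes and gives its value on this class.

\bigskip

The closest earlier example of a class of high filtration detected by a zero
bordism is due to Burklund, Hahn and Senger \cite{BHS}, who use the Witten
genus of a highly connected $24$-manifold with boundary. The splitting and the
periodic resolution in Section \ref{s3} follow the treatment of $MString$ and
of Thom spectra over Wilson spaces by Hovey and Ravenel \cite{HR}, see also
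\cite{Cha}. We include proofs in the generality which we need. The
non-vanishing in the sphere of fivefold products of the classes $\beta_{9s+1}$
is known \cite{CD}. What is new is their detection by $\kappa_{BString}$. The
idea of reading an $f$-invariant off a chromatic representative, which we use
in Section \ref{s6}, is that of Behrens and Laures \cite{BL}.

\section{The tertiary invariant}\label{s2}

A \emph{structure} is a pointed connected space $B$ with a map to $BSpin^c$.
Its Thom spectrum sits in a cofibre sequence
\[
S\xrightarrow{\ i\ } MB\to\ov{MB}\xrightarrow{\ \partial\ }\Sigma S\ .
\]
The elements of $\pi_{n+1}(\ov{MB})$ are bordism classes of $B$-manifolds with
framed boundary. A \emph{lift} of $x\in\pi_n(S)$ is a preimage under $\partial$.

Let $n$ be even, let $E$ be a spectrum, and let $\tilde x\in\pi_{n+1}(E)$ be a
torsion class. We choose $\hat x\in\pi_{n+2}(E\R/\Z)$ with Bockstein
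$\tilde x$. The universal $\eta$-invariant $\eta^{top}(\tilde x)$ of
\cite{Bun11} is the homomorphism
\[
K^0(E)\to\R/\Z\ ,\qquad \phi\mapsto\phi(\hat x)\ ,
\]
taken modulo the homomorphisms induced by elements of $\pi_{n+2}(E\R)$. It
factors through the $K$-localization, which we denote by $L$. For $E=\ov{MB}$
it is computed by twisted Dirac operators \cite[Secs.~7 and 10]{Bun14}.

Assume that $\pi_{n+1}(\ov{MB})$ is torsion. For
$x\in\ker(i_*)\subseteq\pi_n(S)$ the tertiary invariant $\kappa_B(x)$ is the
universal $\eta$-invariant of a lift of $x$, modulo the values on closed
$B$-manifolds \cite[Sec.~11]{Bun14}. Thus $\kappa_B(x)=0$ if and only if $x$
has a lift $\tilde x$ with $\eta^{top}(\tilde x)=0$.

\bigskip

We fix an odd prime $p$. From now on spectra are localized at $p$, except that
the twisting classes $\phi$ remain integral. We write $E/p^\infty$ for $E$ with
coefficients in $\Z/p^\infty\subset\R/\Z$, and we set
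\[
q:=2p-2\ ,\qquad b:=pq-2\ .
\]
By \cite{Tod}, in positive degrees up to $(p+1)q-3$ the group $\pi_*(S)$
consists of finite cyclic groups in the degrees $\equiv-1 \pmod q$, the first
of which is generated by $\alpha_1$, and of two groups of order $p$ generated
by $\beta_1\in\pi_b(S)$ and $\alpha_1\beta_1\in\pi_{(p+1)q-3}(S)$.

Let $I:=\Sigma^{-1}\ov{MU}$, and let $I^s$ be its $s$-fold smash power. There
are cofibre sequences $I^{s+1}\to I^s\to MU\wedge I^s$. The Adams--Novikov
filtration $F^s\pi_*(E)$ is the image of $\pi_*(I^s\wedge E)$. We write
$\Ext^{s,t}(E)$ for the $E_2$-term of the associated spectral sequence. We will
often use that every map from a spectrum $E$ to an $MU$-module vanishes on
$I\wedge E$.

\begin{ddd}
A structure $B$ is \emph{$p$-even} if $H_*(B;\Z_{(p)})$ is free, of finite type
and concentrated in even degrees, and if every non-zero element of
$K_0(B;\Z/p^\infty)$ pairs non-trivially with some element of $K^0(B)$.
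\end{ddd}

Both conditions hold if $H_*(B;\Z)$ is free, of finite type and even. For a
$p$-even structure the odd homotopy groups of $\ov{MB}$ are torsion, so
$\kappa_B$ is defined in all even degrees.

\begin{lem}\label{filt}
Let $B$ be $p$-even, $n$ be even, and $\tilde x\in\pi_{n+1}(\ov{MB})$. Then the
conditions $\eta^{top}(\tilde x)=0$, $\tilde x\in F^2$ and $\tilde x\in F^3$
are equivalent.
\end{lem}

\begin{proof}
Let $E:=\ov{MB}$. The homotopy of $MU\wedge I^s\wedge E$ is torsion-free and
concentrated in degrees $\equiv s\pmod 2$. Hence $F^2=F^3$ in degree $n+1$.

The group $\pi_{n+1}(I^2\wedge E)$ is torsion. So if $\tilde x\in F^2$, we can
choose $\hat x$ in the image of $\pi_{n+2}(I^2\wedge E/p^\infty)$. Then
$\phi(\hat x)=0$ for all $\phi$.

Conversely, assume that $\eta^{top}(\tilde x)=0$, and choose
$\hat x\in\pi_{n+2}(E/p^\infty)$. There is a class $y\in\pi_{n+2}(E\R)$ with
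$\phi(\hat x)\equiv\phi(y)$ modulo $\Z$ for all $\phi$. The numbers $\phi(y)$
are rational, so after applying a $\Q$-linear projection $\R\to\Q$ we can assume
that $y$ is rational. We subtract its image in $\pi_{n+2}(E/p^\infty)$ from
$\hat x$. Now $\phi(\hat x)=0$ for all $\phi$. Since $B$ is $p$-even, the Thom
isomorphism shows that the Hurewicz image of $\hat x$ in $K_*(E/p^\infty)$
vanishes.

The spectrum $MU\wedge E$ is a sum of shifts of $MU$. By the Hattori--Stong
theorem $MU_*\to K_*MU$ is split injective, so the map
\[
\pi_*(MU\wedge E/p^\infty)\to\pi_*(K\wedge MU\wedge E/p^\infty)
\]
is injective. Hence the $MU$-Hurewicz image of $\hat x$ vanishes too. Therefore
$\hat x$ lifts to $I\wedge E/p^\infty$, and for parity reasons further to
$I^2\wedge E/p^\infty$. This gives $\tilde x\in F^2$.
\end{proof}

\begin{lem}\label{unique}
Let $n>0$ be even. Every $x\in F^3\pi_n(S)$ has a unique preimage
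$y(x)\in\pi_n(I^2)$ which comes from $\pi_n(I^3)$.
\end{lem}

\begin{proof}
Let $y\in\pi_n(I^2)$ come from $\pi_n(I^3)$ and map to zero in $\pi_n(S)$. Since
$\pi_{n+1}(MU)=0$, it maps to zero in $\pi_n(I)$. So it is the boundary of a
class $e\in\pi_{n+1}(MU\wedge I)$. Since $y$ comes from $I^3$, the class $e$ is
a $d_1$-cycle. At an odd prime every element of $\Ext^{1,*}(S)$ is represented
by a homotopy class \cite[Secs.~5.2, 5.3]{Rav86}. Hence $e$ is in the image of
$\pi_{n+1}(I)$, and $y=0$.
\end{proof}

\section{Admissible structures}\label{s3}

Let $P$ be the algebra of reduced powers, and let $P^{\Delta_j}\in P$ be
Milnor's primitive element of degree $2(p^j-1)$.

\begin{ddd}
A connective ring spectrum $R$ is \emph{admissible} if
\begin{enumerate}
\item $H_*(R;\Z_{(p)})$ is free, of finite type and even,
\item the cofibre of the unit $S\to R$ is $(2q-1)$-connected,
\item the generator $U\in H^0(R;\F_p)$ satisfies $P^pU\ne0$ and
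$P^{\Delta_j}U\neq0$ for all $j\ge2$.
\end{enumerate}
A structure $B$ is \emph{$p$-admissible} if it is $p$-even and
$(2q-1)$-connected, the map $B\to BSpin^c$ is a loop map, and the ring spectrum
$MB$ is admissible.
\end{ddd}

We set $B_p:=\Omega^\infty\Sigma^{2q}MU$, formed without localization. The
orientation $MU\to ku$ and the Bott map give an infinite loop map
$B_p\to BU\to BSpin^c$.

\begin{prop}
The structure $B_p$ is $p$-admissible, and $BString$ is $3$-admissible.
\end{prop}

\begin{proof}
The groups $H_*(B_p;\Z)$ and $H_*(BString;\Z_{(3)})$ are free, of finite type
and even \cite{Wil,HR}. The space $K(\Z,3)$ is acyclic for mod $3$ $K$-homology
\cite{AH}, and $BSpin$ is $3$-locally a retract of $BU$. Hence
$K_0(BString;\Z/3^\infty)$ embeds into $K_0(BU;\Z/3^\infty)$. So both
structures are $p$-even, and only the third condition on $MB$ remains.

Let $L_1,\dots,L_q$ be the line bundles on $(\C P^\infty)^q$ with first Chern
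classes $x_1,\dots,x_q$, and let $\xi:=\prod_l(L_l-1)$. The product of the
$MU$-Euler classes shows that $\xi$ is pulled back from $B_p$. For $p=3$ it is
therefore also pulled back from $BString$. It suffices to check the third
condition for the Thom class of $\xi$.

The power sum classes of $\xi$ are
\[
s_m=\sum_{\substack{m_1+\dots+m_q=m\\ m_l\ge1}}
\frac{m!}{m_1!\cdots m_q!}\,x_1^{m_1}\cdots x_q^{m_q}\ .
\]
If $\sigma$ denotes the sum of the $p$-adic digits, then the displayed
coefficient has $p$-adic valuation $(\sum_l\sigma(m_l)-\sigma(m))/(p-1)$. For
$j\ge2$ we have $\sigma(p^j-1)\ge q$, so $p^j-1$ is a sum of $q$ positive
integers without carries. Hence $P^{\Delta_j}U=s_{p^j-1}U\neq0$.

We have $P^jU=\omega_jU$, where the integral classes $\omega_j$ satisfy Newton's
relations
\[
j\,\omega_j=\sum_{l=1}^j(-1)^{l-1}\omega_{j-l}\,s_{l(p-1)}\ .
\]
For $1\le l\le p$ we have $\sigma(l(p-1))=p-1$, so $p$ divides $s_{l(p-1)}$.
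It follows that $p$ divides $\omega_1,\dots,\omega_{p-1}$, and that
$p\,\omega_p\equiv s_{p(p-1)}$ modulo $p^2$. The monomial of $s_{p(p-1)}$ with
$p-2$ exponents equal to $p$ and $p$ exponents equal to $1$ has a coefficient
of valuation one. Hence $P^pU\ne0$.
\end{proof}

Let $X$ and $X'$ be the skeleta of $BP$ of dimensions $(p-1)q$ and $(p-2)q$.
The cohomology of $X$ is free of rank one over the subalgebra $P(0)\subset P$
generated by $P^1$. The operation $r_1:BP\to\Sigma^qBP$ acts on homology by
$t_1^j\mapsto \pm jt_1^{j-1}$, so it induces an equivalence
$X/S\simeq\Sigma^qX'$. We thus have cofibre sequences
\begin{equation}\label{res}
\Sigma^{q-1}X'\xrightarrow{\ a\ }S\to X\ ,\qquad
S^{b}\xrightarrow{\ a'\ }\Sigma^{q-1}X'\to\Sigma^{q-1}X\ .
\end{equation}
The groups $\pi_b(X)$ and $\pi_{(p-1)q-1}(X)$ agree with those of $BP$ and
vanish. Hence $\beta_1$ factors through $a\circ a'$. After multiplying $a'$ by
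a unit we can assume that $a\circ a'=\beta_1$.

\begin{lem}\label{split}
Let $R$ be admissible. Then $X\wedge R$ is a sum of shifts of $BP$. There is a
map
\[
c:I^2\wedge R\to\Sigma^bR
\]
such that $\beta_1\circ c$ is the canonical map $I^2\wedge R\to R$. Moreover,
$F^{2j}\pi_*(R)\subseteq\beta_1^j\,\pi_*(R)$ for all $j$.
\end{lem}

\begin{proof}
We use homology with coefficients in $\F_p$. Since $P^1U=0$, the action on $U$
defines a map of coalgebras $P/P\cdot P^1\to H^*(R)$. The dual of its source is
\[
Q:=P_*\square_{P(0)_*}\F_p=\F_p[\zeta_1^p,\zeta_2,\zeta_3,\dots]\ .
\]
So the primitive elements of the source are spanned by $P^p$ and the
$P^{\Delta_j}$ with $j\ge2$. These have different degrees and act non-trivially
on $U$. Hence the map is injective. Dually, $H_*(R)\to Q$ is a surjection of
comodule algebras.

We filter $H_*(R)$ by the powers of its kernel. This filtration is finite in
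each degree. Its quotients are bounded below $Q$-modules in $P_*$-comodules, and
such an object has the form $P_*\square_{P(0)_*}V$ for a $P(0)_*$-comodule $V$
\cite{Tak}. The comodule
\[
H_*(X)\otimes(P_*\square_{P(0)_*}V)\cong P_*\square_{P(0)_*}(H_*(X)\otimes V)
\]
is cofree, because $H_*(X)$ is cofree over $P(0)_*$. Hence $H^*(X\wedge R)$ is
free over $P$. Since the integral homology is free and of finite type,
$X\wedge R$ is a sum of shifts of $BP$ by \cite{BP}.

In particular $X\wedge R$ is an $MU$-module. We smash \eqref{res} with $R$. The
first sequence shows that $I\wedge R\to R$ lifts to $\Sigma^{q-1}X'\wedge R$.
The second shows that the restriction of this lift to $I^2\wedge R$ lifts to
$\Sigma^bR$. This is the map $c$. The last assertion follows by iteration.
\end{proof}

\begin{lem}\label{powers}
Let $R$ be admissible, with homology concentrated in degrees divisible by $q$.
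Then $\beta_1^{p-1}\neq0$ and $\beta_1^{(p-1)^2+1}=0$ in $\pi_*(R)$.
\end{lem}

\begin{proof}
The sequences \eqref{res}, smashed with $R$, induce short exact sequences in
$BP$-homology. The composition of the two connecting homomorphisms is the map
\begin{equation}\label{period}
\beta_1:\Ext^{s,t}(R)\to\Ext^{s+2,t+pq}(R)\ .
\end{equation}
By Lemma \ref{split} it is bijective for $s\ge1$ and surjective for $s=0$. The
connectivity assumption gives $\alpha_1\neq0$ in $\Ext^{1,q}(R)$. Hence all
$\alpha_1\beta_1^j$, and therefore all $\beta_1^j$, are non-zero in
$\Ext^{*,*}(R)$. This group vanishes unless $q$ divides $t$, so the first
possible differential is $d_{2p-1}$. The class $\beta_1^{p-1}$ has filtration
$2p-2$ and cannot be hit. This proves the first assertion.

In the sphere we have Toda's differential
$d_{2p-1}(\beta_{p/p})=\alpha_1\beta_1^p$, up to a unit \cite[Sec.~4.4]{Rav86}.
By \eqref{period} the image of $\beta_{p/p}$ in $\Ext^{2,*}(R)$ is $\beta_1\Delta$
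for some $\Delta\in\Ext^{0,*}(R)$, and $d_{2p-1}(\Delta)$ is a unit multiple of
$\alpha_1\beta_1^{p-1}$. So the homotopy class $\alpha_1\beta_1^{p-1}$ lies in
$F^{2p}\pi_*(R)\subseteq\beta_1^p\pi_*(R)$. Its degree is less than $pb$, and
therefore it vanishes.

Consequently $\beta_1^{p-1}\in\pi_*(R)$ extends over a shift of the cone $C$ of
$\alpha_1$, and $\beta_1^{(p-1)^2}$ extends over a shift of $C^{\wedge(p-1)}$.
The cohomology of the symmetric summand of $C^{\wedge(p-1)}$ is free of rank one
over $P(0)$. An extension of the unit of $BP$ over this summand is thus a
homology isomorphism below degree $pq$. Hence $\pi_b$ of the summand is zero, and
$\beta_1$ vanishes on the bottom cell of $C^{\wedge(p-1)}$. This proves the
second assertion.
\end{proof}

We recall the splitting $BSO_{(p)}\simeq W\times W^\perp$ of Adams, where
$W=\Omega^\infty\Sigma^q\ell$ and $\ell$ is the connective Adams summand. The
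ring $H^*(W;\F_p)$ is polynomial with one generator in each positive degree
divisible by $q$. By the Adams conjecture the $p$-local spherical fibration of
an oriented vector bundle is pulled back from $W$ \cite[Ch.~5]{MM}. So every
space over $W$ has a $p$-local Thom spectrum, and $MB$ depends only on the map
$B\to W$.

\begin{kor}\label{lower}
If $B$ is $p$-admissible, then $\beta_1^{p-1}\ne0$ in $\pi_*(MB)$.
\end{kor}

\begin{proof}
The map $B\to W$ lifts to $\Omega^\infty\Sigma^{2q}\ell$ by connectivity. The
fibre of $BP\to\ell$ has even homotopy groups, so it lifts further to
$Y:=\Omega^\infty\Sigma^{2q}BP$. We get a map $MB\to MY$ which preserves the
unit. The homology of $Y$ is free \cite{Wil}, and a rational calculation shows
that it is concentrated in degrees divisible by $q$. The operations $P^p$ and
$P^{\Delta_j}$ are non-zero on the Thom class of $MY$ because they are so for
$MB$. Hence Lemma \ref{powers} applies to $MY$.
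\end{proof}

\section{Division by $\beta_1$}\label{s4}

\begin{theorem}\label{division}
Let $B$ be $p$-admissible. For even $n>0$ there are homomorphisms
\[
D:F^3\pi_n(S)\to\pi_{n-b}(MB)
\]
with the following properties.
\begin{enumerate}
\item We have $\beta_1D(x)=i_*(x)$.
\item If $w\in\pi_*(S)$ has positive even degree, then $D(\beta_1w)=i_*(w)$.
\item A class $x\in\pi_n(S)$ satisfies $i_*(x)=0$ and $\kappa_B(x)=0$ if and
only if $x\in F^3$ and $D(x)=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $R:=MB$. We choose $c$ as in Lemma \ref{split} and a preimage
$\tilde\beta\in\pi_b(I^2)$ of $\beta_1$. For $y\in\pi_*(I^2)$ we let $y_R$ denote
its image in $\pi_*(I^2\wedge R)$.

The number $u:=c(\tilde\beta_R)\in\pi_0(R)=\Z_{(p)}$ satisfies
$u\beta_1=\beta_1$ in $\pi_*(R)$. By Corollary \ref{lower} we have
$u\equiv1\pmod p$. Since $p\beta_1=0$, we can replace $c$ by $u^{-1}c$ and
assume that $u=1$. Using Lemma \ref{unique} we define
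\[
D(x):=c(y(x)_R)\ .
\]
The first property is clear. If $w$ has positive degree, then it comes from
$\pi_*(I)$, and so $\tilde\beta w$ comes from $\pi_*(I^3)$. By uniqueness
$y(\beta_1w)=\tilde\beta w$. This gives the second property.

Assume that $i_*(x)=0$ and $\kappa_B(x)=0$. Then $x$ has a lift $\tilde x$ with
$\eta^{top}(\tilde x)=0$. By Lemma \ref{filt} this lift comes from
$\pi_{n+1}(I^3\wedge\ov{MB})$. Applying $\partial$ we get a preimage of $x$ in
$\pi_n(I^3)$ which vanishes in $\pi_n(I^3\wedge R)$. Hence $x\in F^3$ and
$y(x)_R=0$, so that $D(x)=0$.

For the converse we show that
\begin{equation}\label{recover}
y(x)_R=\tilde\beta\wedge D(x)\qquad\text{for all }x\in F^3\pi_n(S)\ .
\end{equation}
We consider the endomorphism $e:=(\tilde\beta\wedge R)\circ c-\mathrm{id}$ of
$I^2\wedge R$. Its composition with the map to $R$ vanishes. So its composition
with the map to $I\wedge R$ factors through $\Sigma^{-1}MU\wedge R$. The latter
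spectrum has only odd homotopy groups, while $I^2\wedge R$ has only even cells.
Hence this composition vanishes as well, and $e$ factors through the $MU$-module
$\Sigma^{-1}MU\wedge I\wedge R$. Since $y(x)_R$ comes from $I^3\wedge R$, it is
annihilated by $e$. This is \eqref{recover}.

If $D(x)=0$, then $y(x)_R=0$ by \eqref{recover}. So $y(x)$ is the boundary of a
class in $\pi_{n+1}(I^2\wedge\ov{MB})$. Hence $x$ has a lift in $F^2$, and
$\kappa_B(x)=0$ by Lemma \ref{filt}.
\end{proof}

\begin{kor}\label{onemore}
Let $B$ be $p$-admissible, and let $w\in\pi_*(S)$ have positive even degree. If
$i_*(w)\ne0$ and $i_*(\beta_1w)=0$, then $\kappa_B(\beta_1w)\neq0$. \qed
\end{kor}

\begin{theorem}\label{height}
Let $B$ be $p$-admissible, for example $B=B_p$. Let $N$ be the least integer
such that $\beta_1^N$ bounds a $B$-manifold. Then $N\ge p$ and
\[
\kappa_B(\beta_1^N)\ne0\ .
\]
In particular, for every $h$ there are a structure $B$ and a class
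$x\in F^h\pi_*(S)$ such that $x$ vanishes in the $E(h)$-local sphere and
$\kappa_B(x)\neq0$.
\end{theorem}

\begin{proof}
The integer $N$ exists since $\beta_1$ is nilpotent, and $N\ge p$ by Corollary
\ref{lower}. We apply Corollary \ref{onemore} to $w=\beta_1^{N-1}$.

Given $h\geq 1$, we choose $p$ with $2p>h^2+h$. Then $p>h+1$, so the
Adams--Novikov $E_2$-term of the $E(h)$-local sphere vanishes above filtration
$h^2+h$ \cite[Thm.~5.1]{HS}. Since $\beta_1^N\in F^{2p}$, its image in this
sphere is zero.
\end{proof}

For $p=3$ the classes $\beta_{9s+1}\in\pi_{144s+10}(S)$ exist for all $s\ge0$
\cite{BPe}. They can be chosen such that their images in $\pi_*(tmf)$ are
$\pm\beta_1\Delta^{6s}$, where $\Delta$ now denotes the discriminant \cite{BS}.

\begin{theorem}\label{string}
For every $s\ge0$ the $3$-primary class
$\beta_1^4\beta_{9s+1}\in F^{10}\pi_{144s+50}(S)$ bounds a string manifold, and
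\[
\kappa_{BString}(\beta_1^4\beta_{9s+1})\neq0\ .
\]
\end{theorem}

\begin{proof}
The $3$-local homology of $MString$ is concentrated in degrees divisible by
$q=4$. By Lemmas \ref{split} and \ref{powers} we have
$F^{10}\pi_*(MString)\subseteq\beta_1^5\,\pi_*(MString)=0$. This gives the first
assertion.

The string orientation $MString\to tmf$ of \cite{AHR} sends
$w:=\beta_1^3\beta_{9s+1}$ to $\pm\beta_1^4\Delta^{6s}$. This class is non-zero
\cite{Bau}. So Corollary \ref{onemore} applies to $w$.
\end{proof}

\section{A class which is never detected}\label{s5}

In this section $B$ is an arbitrary structure. The universal $\eta$-invariant,
the indices of Dirac operators twisted by relative $K$- or $KO$-theory classes,
and the relative rational characteristic numbers of a $B$-manifold with framed
boundary all depend only on its class in $\pi_*(L\ov{MB})$. The following
theorem shows that none of them can distinguish the zero bordisms of
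$\alpha_1\beta_1$ from closed manifolds.

\begin{theorem}\label{never}
Let $U\in H^0(MB;\F_p)$ be the Thom class.
\begin{enumerate}
\item If $P^1U=0$, then $\alpha_1\beta_1$ does not bound a $B$-manifold.
\item If $P^1U\neq0$, then $\alpha_1\beta_1$ has a lift which vanishes in
$\pi_*(L\ov{MB})$.
\end{enumerate}
\end{theorem}

We define $\omega\in H^q(W;\F_p)$ by $P^1U=\omega U$, and we let $Z$ be the
homotopy fibre of $\omega:W\to K(\F_p,q)$. The space $Z$ is $(q-1)$-connected.
We abbreviate $m:=(p+1)q-2$, so that $\alpha_1\beta_1\in\pi_{m-1}(S)$.

\begin{lem}\label{gap}
If $k\le m$, and $k\equiv-1$ or $k\equiv-2$ modulo $q$, then $H_k(Z;\F_p)=0$.
\end{lem}

\begin{proof}
We use the Serre spectral sequence of $K(\F_p,q-1)\to Z\to W$. Let $\iota$ be
the fundamental class of the fibre, and let $Q_0$ be the Bockstein. In degrees
below $(p+2)q-1$ the cohomology of the fibre is the free graded commutative
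algebra on the following transgressive classes:
\[
\begin{array}{lll}
P^j\iota & 0\le j\le p-2 & \text{of degree }\equiv-1\pmod q\ ,\\
Q_0P^j\iota & 0\le j\le p-2 & \text{of degree }\equiv0\pmod q\ ,\\
P^jQ_0\iota & 1\le j\le p-2 & \text{of degree }\equiv0\pmod q\ ,\\
Q_0P^jQ_0\iota & 1\le j\le p-2 & \text{of degree }\equiv1\pmod q\ .
\end{array}
\]
Since $H^*(W;\F_p)$ is even, the classes in the last three rows transgress to
zero. The class $P^j\iota$ transgresses to $P^j\omega$. The pull-back of the
latter to $BU$ is
\[
P^js_{p-1}=\binom{p-1}{j}s_{(j+1)(p-1)}\ ,
\]
which is indecomposable for $j\le p-2$. So these $P^j\omega$ belong to a system
of polynomial generators of $H^*(W;\F_p)$.

In our range the $E_\infty$-term is therefore the tensor product of a quotient
of $H^*(W;\F_p)$ with the free algebra on the last three rows. The last row
consists of $p-2$ exterior generators. Hence only degrees congruent to
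$0,\dots,p-2$ modulo $q$ occur. Finally, $p-2<q-2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{never}]
Let $M:=S^{q-1}\cup_pe^q$, and let $\rho:M\to S^q$ be the projection. There is a
class $\gamma\in\pi_m(M)$ with $\rho\gamma=\beta_1$. We have
$\pi_{pq-2}(LS)=0$, and $\pi_{pq-1}(S)\to\pi_{pq-1}(LS)$ is surjective
\cite[Sec.~8]{Rav84}. So every element of $\pi_m(LM)$ comes from
$\pi_m(S^{q-1})$. After subtracting such an element we can assume that $\gamma$
vanishes in $\pi_m(LM)$.

The spectrum $\ov{MB}$ is $0$-connected, and the fibre of $S/p\to H\F_p$ is
$(q-2)$-connected. Hence every class $z\in H_q(\ov{MB};\F_p)$ is the image of the
top class under some map $g_z:M\to\ov{MB}$. The group $[M,\Sigma S]$ is
generated by $\alpha_1\rho$, and $\alpha_1$ is detected by $P^1$. Therefore, up
to a fixed unit,
\begin{equation}\label{bdry}
\partial(g_z\gamma)=\langle P^1U,z\rangle\,\alpha_1\beta_1\ .
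\end{equation}
If $P^1U\ne0$, then for suitable $z$ the class $g_z\gamma$ is a lift of
$\alpha_1\beta_1$. It is $K$-locally trivial. This proves the second assertion.

If $P^1U=0$, then $B\to W$ lifts to $Z$, and it suffices to show that
$\alpha_1\beta_1\ne0$ in $\pi_*(MZ)$. The Atiyah--Hirzebruch spectral sequence
for $\pi_m(\ov{MZ})$ has the entries $H_k(Z;\pi_{m-k}(S))$ with $q\le k\le m$.
The coefficient group is non-zero only if $k=m$, or $k\equiv-1\pmod q$, or $k=q$.
In the first two cases the entry vanishes by Lemma \ref{gap}. The remaining
entry is $H_q(Z;\F_p)\otimes\beta_1$, and its elements are represented by the
classes $g_z\gamma$ formed for $Z$. So these classes generate $\pi_m(\ov{MZ})$.
By \eqref{bdry} the map $\partial$ vanishes on this group.
\end{proof}

\begin{rem}
The invariant of \cite{Bun14} is defined for general pairs $(B,A)$, and we have
only considered $A=*$. If one may vary $A$ and multiply by a sphere, then every
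class $x\in\pi_n(S)$ of finite order $r$ is detected for a trivial reason. Take
$A=S^k$ with $k$ large and $n+k$ even. Let $B$ be the cone of an extension of $x$
over the Moore space $S^{n+k}\cup_re^{n+k+1}$, with the trivial bundle. The
relative bordism group in degree $n+k+1$ is $\Z/r$. Both $\partial$ and
$\eta^{top}$ are injective on it, and a generator has boundary $x\times[S^k]$.
\end{rem}

\section{The $Spin$-version of the $f$-invariant}\label{s6}

We write $t$ for the variable called $q^{1/2}$ in \cite[Sec.~13]{Bun14}. The
holomorphic modular forms for $\Gamma^0(2)$ with real coefficients form the
polynomial ring on
\[
\delta=-\tfrac18-3t-3t^2-12t^3-\dots\ ,\qquad
\varepsilon=t+8t^2+28t^3+\dots\ ,
\]
which have weights $2$ and $4$. Let $\mathcal M_k$ be its part of weight $k$, and
let $\Lambda:=\Z_{(p)}[\delta,\varepsilon]$.

The classes $\phi_j\in K^0(\ov{MSpin})$, $j\ge1$, of \cite{Bun14} are the
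coefficients of $t^j$ in the multiplicative $K[[t]]$-orientation $\theta$ of
$MSpin$ which twists the Dirac operator by
\[
\bigotimes_{l\ge1}S_{t^{2l}}(\tilde T)\otimes
\bigotimes_{l\ge1}\Lambda_{-t^{2l-1}}(\tilde T)\ .
\]
Here $\tilde T$ is the reduced complexified tangent bundle. On homotopy groups
$\theta$ is the $t$-expansion of Ochanine's elliptic genus \cite{Zag}. Let $n>0$
with $n\equiv2\pmod4$, and set $k:=n/2+1$. If $\tilde x$ is a lift of
$x\in\pi_n(S)$ and $\hat x$ is as in Section \ref{s2}, then
\[
f^{Spin}(x)=\Big[\sum_{j\ge1}\phi_j(\hat x)\,t^j\Big]\in
\frac{\R[[t]]}{\Z[[t]]+\R+\mathcal M_k}\ .
\]
This invariant vanishes on $2$-primary classes \cite[Sec.~13]{Bun14}. So the
following theorem determines its kernel completely.

\begin{theorem}\label{spin}
Let $p$ be odd, and let $x\in\pi_n(S)$ be $p$-primary. Then $f^{Spin}(x)=0$ if
and only if $x\in F^3$. For $p=3$ we have
\[
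f^{Spin}(\beta_1)=\pm\big[\varepsilon^2/3\big]\neq0\ .
\]
\end{theorem}

We use the ring map $MU\to MSO\simeq MSpin$ to consider the elliptic genus as a
homomorphism $\el:MU_*\to\Lambda$. Let $v_1:=[\C P^{p-1}]$ and $H:=\el(v_1)$.
Over $\Z_{(p)}[[t]]$ the formal group law of $\el$ is strictly isomorphic to the
multiplicative one. Hence the expansion of $H$ is congruent to $1$ modulo $p$.
For a ring $G$ with a regular sequence $(p,v)$ we write $G/(p^\infty,v^\infty)$
for the cokernel of $G/p^\infty\to v^{-1}G/p^\infty$.

\begin{lem}\label{prim}
The map $\el:MU_*/(p^\infty,v_1^\infty)\to\Lambda/(p^\infty,H^\infty)$ is
injective on primitive elements.
\end{lem}

\begin{proof}
Multiplying a non-zero homogeneous primitive element first by a power of $p$ and
then by a power of $v_1$, we get a non-zero primitive element which is
annihilated by $p$ and $v_1$. The primitive elements of $MU_*/(p,v_1)$ form the
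ring $\F_p[v_2]$ \cite{Lan}. So this element is a unit multiple of
$v_2^s/(pv_1)$ for some $s$. Its image is non-zero because $\el(v_2)$ is not
nilpotent in $\Lambda/(p,H)$ \cite{LRS}.
\end{proof}

\begin{lem}\label{qexp}
Let $g\in\Lambda[H^{-1}]\otimes\Q$ have weight $k$. If its expansion lies in
$\Z_{(p)}[[t]]+\R+\mathcal M_k$, then $g$ vanishes in
$\Lambda/(p^\infty,H^\infty)$.
\end{lem}

\begin{proof}
The expansion of $\delta^l\varepsilon^j$ begins with a unit times $t^j$, and that
of $H$ is a unit. Hence a homogeneous element of $\Lambda[H^{-1}]\otimes\Q$ with
$p$-integral expansion lies in $\Lambda[H^{-1}]$.

We apply a $\Q$-linear projection $\R\to\Q$ to the coefficients and subtract an
element of $\Lambda\otimes\Q$ from $g$. So we can assume that $g\equiv\lambda$
modulo $\Z_{(p)}[[t]]$ for some $\lambda\in\Q$. If $\lambda$ is $p$-integral, we
are done. Otherwise let $-r$ be its $p$-adic valuation. Then $g/\lambda$ is an
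element of $\Lambda[H^{-1}]$ of weight $k$ whose expansion is congruent to $1$
modulo $p^r$.

Suppose that two $p$-integral modular forms of level $4$ have expansions which
are congruent modulo $p^r$ and non-zero modulo $p$. By \cite[Cor.~4.4.2]{Kat}
their weights are then congruent modulo $(p-1)p^{r-1}$. We apply this to
$H^jg/\lambda$ and $H^j$ for large $j$, and we see that $(p-1)p^{r-1}$ divides
$k$. Hence $H^{k/(p-1)}\equiv1$ modulo $p^r$. So $g-\lambda H^{k/(p-1)}$ has
$p$-integral expansion and lies in $\Lambda[H^{-1}]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{spin}]
We can compute $f^{Spin}(x)$ from a lift $\tilde x\in\pi_{n+1}(\ov{MU})$ and a
class $\hat x\in\pi_{n+2}(\ov{MU}/p^\infty)$. If $x\in F^3$, then we can take
$\tilde x\in F^2$, and $f^{Spin}(x)=0$ by Lemma \ref{filt}.

Now let $x$ be arbitrary. By \cite[Secs.~6 and 8]{Rav84} we have
\[
\pi_{n+1}(LS/p^\infty)=0\ ,\qquad \pi_*(LMU/p^\infty)=v_1^{-1}MU_*/p^\infty\ .
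\]
So the image of $\hat x$ in $\pi_{n+2}(L\ov{MU}/p^\infty)$ comes from an element
$z\in v_1^{-1}MU_*/p^\infty$. Since $K$ is $K$-local, $\phi_j(\hat x)$ is the
coefficient of $t^j$ in $\theta(z)$. Since $\theta$ is multiplicative, $\theta(z)$
is the expansion of $\el(z)\in\Lambda[H^{-1}]/p^\infty$. Therefore
\begin{equation}\label{formula}
f^{Spin}(x)=[\el(z)]\ .
\end{equation}

Let $T$ be the cofibre of $S/p^\infty\to LS/p^\infty$. Since $L$ is smashing, we
have $\pi_*(MU\wedge T)=MU_*/(p^\infty,v_1^\infty)$. The image $\bar z$ of $z$ in
this group vanishes in $\pi_*(\ov{MU}\wedge T)$ by the choice of $z$. So it comes
from $\pi_*(T)$ and is primitive.

Assume that $f^{Spin}(x)=0$. By \eqref{formula} and Lemmas \ref{qexp} and
\ref{prim} we have $\bar z=0$. Hence $z$ comes from $\pi_{n+2}(MU/p^\infty)$.
Subtracting this class from $\hat x$ does not change $\tilde x$, and it makes
$\hat x$ $K$-locally trivial. So $\eta^{top}(\tilde x)=0$. Lemma \ref{filt} for
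$B=BU$ gives $\tilde x\in F^2$, and therefore $x\in F^3$.

Finally, let $p=3$ and $x=\beta_1$. Then $x\notin F^3$, so $\bar z\ne0$. The
primitive elements of degree $12$ are generated by $v_2/(3v_1)$ \cite{MRW}. We
have $H=\delta$, and for reasons of weight $\el(v_2)\equiv\pm\varepsilon^2$
modulo $(3,\delta)$. Since the expansion of $\delta$ is congruent to $1$ modulo
$3$, formula \eqref{formula} gives $f^{Spin}(\beta_1)=\pm[\varepsilon^2/3]$.
\end{proof}

\begin{rem}
One can check directly that $[\varepsilon^2/3]\neq0$. The integral functional
$\sum_j c_jt^j\mapsto c_3-244\,c_1$ vanishes on the constants and on the basis
$\delta^3,\delta\varepsilon$ of $\mathcal M_6$. Its value on $\varepsilon^2/3$ is
$16/3$.
\end{rem}

\end{document}
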